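\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\aaa}{\boldsymbol{a}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\sQ}{\mathsf{Q}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\TT}{\mathbb{T}}
\DeclareMathOperator{\sh}{sh}
\DeclareMathOperator{\sign}{sign}

\begin{document}
\title{Distinguished involutions in classical Weyl groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Each Kazhdan-Lusztig left cell of a Weyl group contains exactly one distinguished, or Duflo, involution. We identify these elements in types $B_n$, $C_n$, and $D_n$: an involution is distinguished if and only if every non-core open cycle of its domino tableau has height $1$ modulo $4$. The criterion follows from a closed formula for the leading coefficients of character values of Hecke algebras of type $B_n$, valid for all positive parameters.
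\end{abstract}

\maketitle

\section{Introduction}

Let $W$ be a Weyl group with length function $\ell$, and let $\aaa$ be Lusztig's $a$-function. The Kazhdan-Lusztig polynomial $P_{1,w}$ has degree at most $(\ell(w)-\aaa(w))/2$. The elements attaining this bound are the {\it distinguished involutions}, and each left cell contains exactly one \cite{lusztig:cells2}. They first arose in M.~Duflo's work on primitive ideals \cite{duflo}, and they provide the identity element of Lusztig's asymptotic ring $J$. In type $A$ every involution is distinguished, and in the exceptional types the distinguished involutions have been computed, see \cite{geck:pycox}. Our subject is the remaining types, $B_n=C_n$ and $D_n$.

In these types, an involution is encoded by a standard domino tableau. By results of D.~Garfinkle \cite{garfinkle3} and of W.~M.~McGovern and T.~Pietraho \cite{mcgovern:pietraho}, a left cell contains $2^m$ involutions, whose tableaux are related by moving through $m$ non-core open cycles. Moving through such a cycle $c$ removes a square from some row $i$ and adds one to some row $i'$. Call $h(c)=i'-i$ the {\it height} of $c$. It is an odd integer, possibly negative, and it changes sign when $c$ is moved through.

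\begin{theorem*}
An involution in a Weyl group of type $B_n$ or $D_n$ is distinguished if and only if
$$h(c)\equiv 1 \pmod 4$$
for every non-core open cycle $c$ of its domino tableau.
\end{theorem*}

Much is already known about the involutions of a classical left cell. G.~Lusztig showed that the corresponding basis elements of $J$ form an elementary abelian $2$-group, whose character table consists of leading coefficients of character values of the Hecke algebra \cite{lusztig:leading}. McGovern used open cycles to describe cell modules, their decomposition, and products in $J$ \cite{mcgovern:leftcells,mcgovern:asymptotic,mcgovern:isotypic}. M.~Geck gave an algorithm that finds the distinguished involutions of any given finite Coxeter group \cite{geck:pycox}. To our knowledge, however, there has been no closed rule telling which of the $2^m$ tableaux belongs to the identity of Lusztig's group. It need not be the tableau of special shape, nor that of the shortest involution; see Example \ref{example:B4}.

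We obtain the rule by computing every leading coefficient of every irreducible character in type $B_n$, for arbitrary positive parameters. This computation and the theorem above are unconditional. For unequal parameters, the same formulas give the distinguished involutions and their signs $n_d$ whenever Lusztig's properties {\bf P1-P15} hold.

The proof varies the parameters of the Hecke algebra. We construct an element whose leading coefficients are bounded Laurent polynomials in the extra variable. They are therefore constant, and may be evaluated in a limit where matrix coefficients reduce to domino insertion. Section \ref{section:leading} relates distinguished involutions to leading coefficients, and Section \ref{section:tableaux} collects the combinatorics. The limit is computed in Section \ref{section:orthogonal}, and the main results are proved in Section \ref{section:main}.

\section{Leading Coefficients}\label{section:leading}

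Let $(W,S)$ be a finite Coxeter system with a positive weight function $L$. We use the conventions of \cite{lusztig:unequal}, so that the Hecke algebra has a standard basis $\{T_w\}$ over $\mathbb{Z}[v,v^{-1}]$ and $(T_s-v^{L(s)})(T_s+v^{-L(s)})=0$ for $s\in S$. Let $n_wv^{-\Delta(w)}$ be the highest term of the coefficient of $T_1$ in the Kazhdan-Lusztig basis element indexed by $w$, and let
$$\mathcal{D}=\{w\in W \mid \aaa(w)=\Delta(w)\}.$$
For $L=\ell$, this is the set of distinguished involutions.

The linear form $\tau(T_w)=\delta_{w,1}$ satisfies $\tau(T_yT_w)=\delta_{yw,1}$. Its expansion $\tau=\sum_E \chi_E/\sigma_E$ in irreducible characters defines the {\it Schur elements} $\sigma_E$. Numbers $a_E$, $f_E>0$, and $c_{w,E}$ are defined by
\begin{align*}
\sigma_E&=f_E\,v^{-2a_E}+\text{higher powers of }v,\\
(-1)^{\ell(w)}\chi_E(T_w)&=c_{w,E}\,v^{-a_E}+\text{higher powers of }v.
\end{align*}
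The $c_{w,E}$ are the {\it leading coefficients}. As in \cite[\S 5]{geck:pycox}, put
$$\tilde n_w=\sum_E c_{w,E}/f_E.$$

\begin{proposition}[{\cite[Chapter 20]{lusztig:unequal}}]\label{proposition:lusztig}
If the properties {\bf P1-P15} of \cite[14.2]{lusztig:unequal} hold, then $\tilde n_w=n_w=\pm1$ for $w\in\mathcal{D}$, and $\tilde n_w=0$ for $w\notin\mathcal{D}$.
\end{proposition}

Indeed, $c_{w,E}$ is then the trace of $t_w\in J$ on the module attached to $E$, the $f_E$ are the Schur elements of $J$, and $\tilde n_w$ is the value at $t_w$ of the symmetrizing form of $J$. The properties {\bf P1-P15} hold for Weyl groups with $L=\ell$ by \cite[Chapter 15]{lusztig:unequal}.

\section{Types $B_n$ and $D_n$}\label{section:tableaux}

Let $W_n$ be the group of signed permutations of $n$ letters. It is generated by the sign change $t$ of the letter $1$ and the adjacent transpositions $s_1,\ldots,s_{n-1}$. The elements with an even number of negative entries form the Weyl group $W_n'$ of type $D_n$. We fix integers $r\geq0$ and $s$ such that
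$$s=r+1\qquad\text{or}\qquad s=r=0.$$
The integer $s$ will be the ratio $L(t)/L(s_i)$. In the theorem of the introduction, $(r,s)=(0,1)$ in type $B_n$ and $(r,s)=(0,0)$ in type $D_n$.

\subsection{Tableaux and Cycles}

The square $(i,j)$ lies in row $i$ and column $j$ and has {\it content} $j-i$. It is {\it fixed} if its content is congruent to $s$ modulo $2$, and {\it variable} otherwise. A {\it standard domino tableau of rank $r$}, or simply a tableau, is a chain of partitions which begins with the {\it core} $\delta_r=(r,r-1,\ldots,1)$ and grows by one domino at each step. The $k$th domino $D(k,\sT)$ of $\sT$ carries the label $k$. We write $\sh\sT$ for the final shape, $\sT^-$ for $\sT$ without its last domino, and $\mathcal{P}_r(n)$ for the set of shapes of tableaux with $n$ dominos.

Give the label $0$ to the core and to squares outside the quadrant, and the label $\infty$ to all other squares not in $\sT$. Suppose that $k$ labels the fixed square $(i,j)$. The two {\it candidates} for $k$ are the following variable squares:
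\begin{enumerate}
\item $(i-1,j)$ if $k$ is less than the label of $(i-1,j+1)$, and $(i,j+1)$ if not;
\item $(i,j-1)$ if $k$ is less than the label of $(i+1,j-1)$, and $(i+1,j)$ if not.
\end{enumerate}
Since labels increase along rows and columns, $D(k,\sT)$ consists of $(i,j)$ and one candidate. Let $D'(k,\sT)$ consist of $(i,j)$ and the other. The {\it cycles} of $\sT$ are the classes of the equivalence relation on labels generated by the condition $D(k,\sT)\cap D'(l,\sT)\neq\varnothing$. To {\it move through} a cycle $c$ is to replace $D(k,\sT)$ by $D'(k,\sT)$ for all $k\in c$.

We recall the following facts from \cite[\S 1.5]{garfinkle1} and \cite[\S 2.3]{pietraho:constructible}. Moving through $c$ either preserves the set of squares covered by dominos, in which case $c$ is {\it closed}, or vacates one variable square $(i,j)$ and covers a new one $(i',j')$, in which case $c$ is {\it open}. An open cycle is a {\it core} cycle if $i+j=r+2$; this cannot happen when $s=0$. The non-core open cycles form a set $OC^*(\sT)$. Different cycles can be moved through independently. For a set $C$ of closed and non-core open cycles, the result $MT(\sT,C)$ is a tableau of rank $r$ with the same cycles as $\sT$.

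\begin{definition}
With the above notation, the {\it height} of $c\in OC^*(\sT)$ is $h(c)=i'-i$. Two tableaux of rank $r$ are {\it similar} if each label occupies the same fixed square in both.
\end{definition}

The squares of a diagonal are filled in order. Hence two tableaux are similar exactly when, for each $k$, their fixed squares labeled $k$ have the same content.

\begin{lemma}\label{lemma:similar}
The tableaux similar to $\sT$ are the tableaux $MT(\sT,C)$, where $C$ is a set of closed and non-core open cycles.
\end{lemma}

\begin{proof}
Each $MT(\sT,C)$ is similar to $\sT$. Conversely, let $\sT'$ be similar to $\sT$, so that both have the same candidates. A variable square can be a candidate only for the larger of the labels above it and to its left, and for the smaller of the labels below it and to its right. If it is a candidate for two labels, then it lies in $\sh\sT'$ and outside the core, so exactly one of the two dominos covers it in $\sT'$. Thus the labels $k$ with $D(k,\sT')\neq D(k,\sT)$ form a union of cycles. A core cycle cannot occur, since it would vacate a square lying above or to the left of an occupied fixed square.
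\end{proof}

\subsection{Singles}

Represent a partition $\lambda$ by placing {\it beads} at the integers $\lambda_i-i$, for $i\geq1$. Adding a domino with contents $p+1$ and $p+2$ moves a bead from $p$ to $p+2$. We call $p$ the {\it position} of the domino. The domino is vertical exactly when there is a bead at $p+1$.

A {\it site} is a set $\{p,p+1\}$ with $p\equiv s \pmod 2$. We refer to $p$ and $p+1$ as its left and right {\it sides}. A site containing exactly one bead is a {\it single}, and its side is the side of that bead. Adding a domino moves a bead from one site to the same side of the next site. Specifying these sites is the same as specifying the content of the fixed square of the domino. Before the move, the two sites contain
\begin{equation}\label{equation:cases}
(2,0),\quad (1,0),\quad (2,1),\quad\text{or}\quad (1,1)
\end{equation}
beads, and the number of singles changes by $2$, $0$, $0$, or $-2$, respectively. The core has $s$ singles, all on the left side. We can therefore write the number of singles of $\lambda\in\mathcal{P}_r(n)$ as $2m(\lambda)+s$.

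The next lemma is essentially contained in \cite{garfinkle1} and \cite{pietraho:constructible}. We include a proof, in the manner of the cup diagrams of \cite{brundan:stroppel}, which covers both choices of $s$.

\begin{lemma}\label{lemma:singles}
A tableau of shape $\lambda$ has $m(\lambda)$ non-core open cycles, and their heights are odd.
\end{lemma}

\begin{proof}
The shapes in a similarity class $\TT$ have the same number of beads in each site. We claim that all but $s$ of their singles can be arranged in pairs so that:
\begin{enumerate}
\item[(a)] the shapes in $\TT$ are given by all assignments of sides to the singles in which unpaired singles are left and paired singles have opposite sides;
\item[(b)] when the singles are numbered consecutively, the members of each pair have numbers of opposite parity.
\end{enumerate}
This holds for the core. Suppose that it holds before the last domino is added, and consider the cases \eqref{equation:cases}. In the first case, either bead may move. This creates two consecutive singles with opposite sides, which we pair. In the second and third cases the move is forced. A single shifts to the neighboring site and keeps its side, and we let it keep its partner.

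In the fourth case, a tableau can be extended exactly when the two singles have opposite sides, and then both disappear. They are not both unpaired, as $\TT$ is not empty. If they form a pair, we delete it. If both have other partners, we pair these partners. If just one has a partner, that partner is forced to be left and becomes unpaired. In every case (a) and (b) persist, which proves the claim.

Changing the side of a single adds or removes one square, whose row is one more than the number of beads in later sites. Comparing (a) with Lemma \ref{lemma:similar}, we see that the pairs correspond to the non-core open cycles. Moreover, $|h(c)|-1$ is the number of beads in the sites strictly between the two members of the pair. This number is even by (b).
\end{proof}

\subsection{Domino Insertion}\label{section:insertion}

Domino insertion is a bijection $w\mapsto(\sP(w),\sQ(w))$ from $W_n$ to the pairs of tableaux with a common shape $\sh w\in\mathcal{P}_r(n)$. It satisfies $\sP(w^{-1})=\sQ(w)$, so an involution has a single tableau. We recall its description by local rules \cite{vanleeuwen,lam}.

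Suppose first that $w(n)=\pm n$. Then $w=u$ or $w=t_nu$, where $u\in W_{n-1}$ and $t_n=s_{n-1}\cdots s_1ts_1\cdots s_{n-1}$, and the lengths add. The tableaux of $w$ arise from those of $u$ by adding a horizontal domino to the first row if $w=u$, and a vertical domino to the first column if $w=t_nu$.

Otherwise, there is a unique factorization
\begin{equation}\label{equation:factorization}
w=y\,s_{n-1}\,u\,y'^{-1},
\end{equation}
where $u\in W_{n-2}$ and $y,y'\in W_{n-1}$ are of minimal length in $yW_{n-2}$ and $y'W_{n-2}$. Again the lengths add. In one-line notation, $yu$ is obtained from $w$ by deleting the entry $\pm n$, and $uy'^{-1}$ by deleting the last entry and standardizing. We have
$$\sP(w)^-=\sP(yu),\quad \sQ(w)^-=\sQ(uy'^{-1}),\quad \sQ(yu)^-=\sQ(u),\quad \sP(uy'^{-1})^-=\sP(u).$$
The shape $\lambda=\sh w$ is determined by $\nu=\sh u$, $\mu=\sh yu$, and $\mu'=\sh uy'^{-1}$:
\begin{enumerate}
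\item if the dominos $\mu/\nu$ and $\mu'/\nu$ are disjoint, then $\lambda=\mu\cup\mu'$;
\item if they share one square, then $\lambda/\nu$ is the $2\times2$ block containing them;
\item if they coincide and lie in one row, then $\lambda/\mu$ is a horizontal domino in the next row;
\item if they coincide and lie in one column, then $\lambda/\mu$ is a vertical domino in the next column.
\end{enumerate}

For an involution $w$ of shape $\lambda$, let $\phi(w)$ be the number of $i\in\{1,\ldots,n\}$ with $w(i)=-i$, and define
$$g(\lambda)=\sum_{(i,j)\in\lambda/\delta_r}(-1)^{i+j+r+1}(i-1),\qquad \varepsilon(w)=(-1)^{(\phi(w)-g(\lambda))/2}.$$
The proof of Proposition \ref{proposition:limit} will show that the exponent is an integer.

\section{Orthogonal Representations}\label{section:orthogonal}

Let $v$ and $x$ be positive real numbers with $vx<1$. For an integer $k$, let $\omega(k)=v$ if $k\equiv s\pmod 2$, and $\omega(k)=x$ otherwise. Set
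$$q=vx,\qquad q_0=q^r\omega(r+1).$$
Let $H_n$ be the real Hecke algebra of $W_n$ in which $T_t$ has eigenvalues $q_0,-q_0^{-1}$ and $T_{s_i}$ has eigenvalues $q,-q^{-1}$. At $x=1$, the parameters are $q=v$ and $q_0=v^s$.

\subsection{Hoefsmit's Matrices}

For a finite set $X$ of squares, define
$$R(X)=\prod_{(i,j)\in X}\omega(j-i)^{i-1},\qquad C(X)=\prod_{(i,j)\in X}\omega(j-i)^{j-1}.$$
We abbreviate $R(\lambda/\delta_r)$ to $R(\lambda)$. To a domino $D$ in position $p$ we attach the number
$$z(D)=z_p=(-1)^{p+r+1}C(D)/R(D),$$
which depends only on $p$. We have
\begin{equation}\label{equation:z}
z_{p+1}=-\omega(p+1)^2z_p,\qquad z_{p+2}=q^2z_p.
\end{equation}
Thus for $p<p'$, the ratio $z_{p'}/z_p$ equals $-x^2$ if $p$ and $p'$ form a site. Otherwise it has the form $\pm v^jx^k$ with $j\geq1$ and $k\geq0$.

The $2$-quotient identifies tableaux of rank $r$ with standard bitableaux. The two dominos that can be added to the core have $z(D)=q_0$ and $z(D)=-q_0^{-1}$. By \eqref{equation:z}, a domino corresponding to a box of content $k$ in the first or second component therefore has $z(D)=q_0q^{2k}$ or $z(D)=-q_0^{-1}q^{2k}$. With this translation, and with the basis rescaled to be orthonormal, the seminormal representations take the following form.

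\begin{theorem}[\cite{hoefsmit}; see also \cite{ram,geck:pfeiffer}]\label{theorem:hoefsmit}
The algebra $H_n$ is split semisimple. Its irreducible representations $\rho_\lambda$, for $\lambda\in\mathcal{P}_r(n)$, have bases indexed by the tableaux of shape $\lambda$ with the following properties.
\begin{enumerate}
\item The generators act by symmetric matrices, and $\sT\mapsto\sT^-$ identifies the restriction of $\rho_\lambda$ to $H_{n-1}$ with a direct sum of representations $\rho_\mu$.
\item The element $L_k=T_{t_k}$ acts diagonally, with eigenvalue $z(D(k,\sT))$ at $\sT$.
\item The $(\sS,\sT)$ entry of $\rho_\lambda(T_{s_{n-1}})$ vanishes unless $\sS^{--}=\sT^{--}$. In that case it is a number $M$ depending only on $\lambda$ and on the shapes $\nu,\mu,\mu'$ of $\sS^{--},\sS^-,\sT^-$. With $\xi=z(\mu/\nu)/z(\lambda/\mu)$,
$$M=\frac{q-q^{-1}}{1-\xi}\ \text{ if }\mu=\mu',\qquad M^2=\frac{(1-q^2\xi)(1-q^{-2}\xi)}{(1-\xi)^2}\ \text{ if }\mu\neq\mu'.$$
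\end{enumerate}
\end{theorem}

We write $\chi_\lambda$ and $\sigma_\lambda$ for the character and the Schur element of $\rho_\lambda$, and $e_\sT\in H_n$ for the diagonal matrix unit indexed by $\sT$. Thus
\begin{equation}\label{equation:tau}
\tau(e_\sT h)=\rho_\lambda(h)_{\sT,\sT}/\sigma_\lambda\qquad\text{for }h\in H_n.
\end{equation}

\subsection{Schur Elements}

We need Hoefsmit's formula for $\sigma_\lambda$ in terms of the shape $\lambda$. It is quickest to derive it by Kerov's method of transition probabilities \cite{kerov}.

\begin{lemma}\label{lemma:schur}
We have
$$\sigma_\lambda=R(\lambda)^{-2}\,(1+x^2)^{m(\lambda)}\,\psi_\lambda,$$
where $\psi_\lambda$ is a product of integer powers of binomials $1\pm v^jx^k$ with $j\geq1$ and $k\geq0$.
\end{lemma}

\begin{proof}
Fix $\mu\in\mathcal{P}_r(n-1)$, and let $\lambda$ run over the shapes obtained by adding a domino to $\mu$. Consider the rational function
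$$G(\zeta)=\sum_\lambda\frac{\sigma_\mu/\sigma_\lambda}{1-\zeta/z(\lambda/\mu)}.$$
Let $\sA$ be a tableau of shape $\mu$. The idempotent $e_\sA\in H_{n-1}$ is the sum of the $e_\sT$ with $\sT^-=\sA$, and
$$\tau(e_\sA)=1/\sigma_\mu,\qquad \tau(e_\sA L_n)=0,\qquad \tau(e_\sA T_{s_{n-1}})=0\quad(n\geq2).$$
By \eqref{equation:tau} and Theorem \ref{theorem:hoefsmit}, these equations say that $G(0)=1$, that $G(\zeta)=O(\zeta^{-2})$ at infinity, and that $G$ vanishes at $z(D(n-1,\sA))$. Any removable domino of $\mu$ can serve as $D(n-1,\sA)$, and $\mu$ has two more addable dominos than removable ones. These conditions therefore determine $G$. If $\beta$ is the indicator function of the beads of $\mu$ and $d(p)=\beta(p+2)-\beta(p)$, then
$$G(\zeta)=\prod_p(1-\zeta/z_p)^{d(p)}.$$
Hence, if $D=\lambda/\mu$ is in position $p$,
$$\frac{\sigma_\mu}{\sigma_\lambda}=\prod_{p'>p}\Big(-\frac{z_p}{z_{p'}}\Big)^{d(p')}\ \prod_{p'>p}\Big(1-\frac{z_{p'}}{z_p}\Big)^{d(p')}\ \prod_{p'<p}\Big(1-\frac{z_p}{z_{p'}}\Big)^{d(p')}.$$

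Let $i$ be the top row of $D$. By \eqref{equation:z}, each of the $i-1$ beads beyond $p+2$ contributes $q^2$ to the first product, and a bead at $p+1$ contributes $\omega(p+1)^2$. The first product is thus $R(D)^2$. The remaining factors are of the kind allowed in $\psi_\lambda$, except for $(1+x^2)^{d(p')}$, where $p'$ is the other member of the site of $p$. In the four cases \eqref{equation:cases}, this exponent is $-1,0,0,1$, so it equals $m(\mu)-m(\lambda)$. The lemma follows by induction on $n$.
\end{proof}

\subsection{A Limit}

For $w\in W_n$ and tableaux $\sS,\sT$ of a common shape $\lambda$, let
$$U_w(\sS,\sT)=(-1)^{\ell(w)}\sigma_\lambda^{-1/2}\rho_\lambda(T_w)_{\sS,\sT}.$$
The matrix $\rho_\lambda(T_{w^{-1}})$ is the transpose of $\rho_\lambda(T_w)$. The Schur relations \cite[\S 7.2]{geck:pfeiffer} therefore say that $U$, with rows indexed by $w$ and columns by $(\sS,\sT)$, is a real orthogonal matrix. In particular, $|U_w(\sS,\sT)|\leq1$.

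Limits of such entries are Geck's leading matrix coefficients \cite{geck:leading,geck:iancu}. The next proposition is a domino analogue of the appearance of the Robinson-Schensted correspondence at $q=0$ in \cite{djm,leclerc:thibon}.

\begin{proposition}\label{proposition:limit}
As $(v,x)\to(0,0)$, the entry $U_w(\sS,\sT)$ tends to $\pm1$ if $(\sS,\sT)=(\sP(w),\sQ(w))$, and to $0$ otherwise. If $w$ is an involution, the non-zero limit is $\varepsilon(w)$.
\end{proposition}

We write $F\sim F'$ if $F/F'\to1$ as $(v,x)\to(0,0)$. By Lemma \ref{lemma:schur}, $\sigma_\lambda^{-1/2}\sim R(\lambda)$. We first treat a single local rule.

\begin{lemma}\label{lemma:local}
In the notation of Theorem \ref{theorem:hoefsmit}(3), let
$$N(\nu,\mu,\mu',\lambda)=-M\Big(\frac{\sigma_\mu\sigma_{\mu'}}{\sigma_\nu\sigma_\lambda}\Big)^{1/2}.$$
Then $N$ is bounded as $(v,x)\to(0,0)$. It tends to $\pm1$ if the four shapes satisfy one of the rules of Section \ref{section:insertion}. The limit is $1$ for rule \textup{(3)} and $-\sign\xi$ for rule \textup{(4)}.
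\end{lemma}

\begin{proof}
Suppose that $\mu=\mu'$, and put $D=\mu/\nu$ and $\tilde D=\lambda/\mu$. Let $\alpha=R(\tilde D)/R(D)$ and $\gamma=C(\tilde D)/C(D)$, so that $|\xi|=\alpha/\gamma$. The two dominos have different positions, so $|\xi|$ tends to $0$ or to $\infty$. Hence
$$N\sim\frac{\alpha}{q(1-\xi)},\qquad |N|\sim\frac{\min(\alpha,\gamma)}{q}.$$
The top left square of $\tilde D$ is not in $\mu$, so it lies in a later row or in a later column than the bottom right square of $D$. Accordingly, $\alpha/q$ or $\gamma/q$ is a monomial in $v,x$ with non-negative exponents, and $N$ is bounded. In rule (3) we have $\alpha=q$ and $\xi\to0$. In rule (4) we have $\gamma=q$ and $|\xi|\to\infty$. This gives the stated limits.

Suppose that $\mu\neq\mu'$, and let $p<p'$ be the positions of $\mu/\nu$ and $\mu'/\nu$ in some order. Then $\lambda$ is obtained from $\nu$ by moving both beads, and $M^2\sim1-q^{-2}z_{p'}/z_p$. Since both dominos can be added to $\nu$, we have $p'\neq p+2$. If $p'\geq p+3$, we are in rule (1). Here $M^2\to1$ and $R(\lambda)R(\nu)=R(\mu)R(\mu')$. If $p'=p+1$, we are in rule (2), and the common square has content $p+2$. Here $M^2\sim\omega(p+2)^{-2}$ and $R(\lambda)R(\nu)=\omega(p+2)R(\mu)R(\mu')$. In both cases $N\to\pm1$.
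\end{proof}

\begin{proof}[Proof of Proposition \ref{proposition:limit}]
Since $U$ is orthogonal, it is enough to consider $(\sS,\sT)=(\sP(w),\sQ(w))$. We use induction on $n$. Note that the contribution $g(D)$ of a domino to $g(\lambda)$ is $0$ if $D$ is horizontal and $-\sign z(D)$ if $D$ is vertical.

Suppose that $w(n)=\pm n$, and let $D$ be the last domino. If $w=u$, then $R(D)=1$, so $U_w(\sS,\sT)\sim U_u(\sS^-,\sT^-)$, and $\phi-g$ is unchanged. If $w=t_nu$, then $C(D)=1$ and
$$U_w(\sS,\sT)\sim -z(D)R(D)\,U_u(\sS^-,\sT^-)=g(D)\,U_u(\sS^-,\sT^-).$$
Here $\phi-g$ increases by $1-g(D)$. Both assertions follow in these cases.

Otherwise, factor $w$ as in \eqref{equation:factorization}, with shapes $\nu,\mu,\mu',\lambda$ as in Section \ref{section:insertion}. For a tableau $\sA$ of shape $\mu$, let
$$Y(\sA)=(-1)^{\ell(y)}(\sigma_{\sh\sA^-}/\sigma_\mu)^{1/2}\rho_\mu(T_y)_{\sS^-,\sA}.$$
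For $\sB$ of shape $\mu'$, define $Y'(\sB)$ in the same way from $y'$ and $\sT^-$. Multiplying matrices gives
\begin{equation}\label{equation:product}
U_w(\sS,\sT)=\sum_{\sh\sA^-=\sh\sB^-}Y(\sA)\,U_u(\sA^-,\sB^-)\,N(\sh\sA^-,\mu,\mu',\lambda)\,Y'(\sB).
\end{equation}
Likewise, for every $u'\in W_{n-2}$ and every $\sA_1$ of shape $\mu$,
\begin{equation}\label{equation:Y}
U_{yu'}(\sS^-,\sA_1)=\sum_{\sA:\ \sh\sA^-=\sh\sA_1^-}Y(\sA)\,U_{u'}(\sA^-,\sA_1^-).
\end{equation}
Square \eqref{equation:Y} and sum over $u'$. Orthogonality for $W_{n-1}$ and $W_{n-2}$ shows that $|Y(\sA)|\leq1$ for every $\sA$.

Now take $u'=u$ and $\sA_1=\sQ(yu)$ in \eqref{equation:Y}. The inductive hypothesis for $yu$ and $u$ shows that $Y(\sA_0)\to\pm1$, where $\sA_0^-=\sP(u)$. The same argument applied to $w^{-1}$ shows that $Y'$ is bounded and that $Y'(\sB_0)\to\pm1$, where $\sB_0^-=\sQ(u)$. By Lemma \ref{lemma:local} and the inductive hypothesis for $u$, the term $(\sA_0,\sB_0)$ of \eqref{equation:product} tends to $\pm1$ and all other terms tend to $0$.

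If $w$ is an involution, then so is $u$. Moreover $\phi(w)=\phi(u)$, $y=y'$, $\mu=\mu'$, and $Y(\sA_0)=Y'(\sB_0)$. The limit is therefore $\varepsilon(u)\lim N$. In rule (3), $N\to1$ and $g(\lambda)=g(\nu)$. In rule (4), with $D=\mu/\nu$ and $\tilde D=\lambda/\mu$,
$$\lim N=-g(D)g(\tilde D)=(-1)^{(g(D)+g(\tilde D))/2}.$$
In both cases the limit is $\varepsilon(w)$.
\end{proof}

\section{Distinguished Involutions and Open Cycles}\label{section:main}

We now pass from the limit of Proposition \ref{proposition:limit} to the limit $v\to0$ at $x=1$. Let $\sT$ be a tableau of shape $\lambda\in\mathcal{P}_r(n)$, let $\TT$ be its similarity class, and let $m=m(\lambda)$. For $A\subset OC^*(\sT)$, write
$$\lambda_A=\sh MT(\sT,A),\qquad \eta(\sT,A)=\prod_{c\in A}(-1)^{(h(c)-1)/2}.$$
By Lemmas \ref{lemma:similar} and \ref{lemma:singles}, the $\lambda_A$ are the $2^m$ distinct shapes occurring in $\TT$, and $m(\lambda_A)=m$. For $w\in W_n$ and a shape $\mu$, put
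$$\theta_w(\TT,\mu)=\sum_{\sS\in\TT,\ \sh\sS=\mu}U_w(\sS,\sS).$$

\begin{proposition}\label{proposition:constant}
Fix $x>0$. As $v\to0$, the sum
$$(1+x^2)^{-m/2}\sum_{A\subset OC^*(\sT)}\eta(\sT,A)\,x^{|A|}\,\theta_w(\TT,\lambda_A)$$
tends to $\varepsilon(w)$ if $w$ is an involution of shape $\lambda$ whose tableau lies in $\TT$, and to $0$ otherwise.
\end{proposition}

\begin{proof}
Let $K$ be the ring obtained from $\mathbb{Z}[v^{\pm1},x^{\pm1}]$ by inverting the differences $z_p-z_{p'}$ for $p$ and $p'$ in different sites. Up to a sign and a monomial, each of these differences is a binomial $1\pm v^jx^k$ with $j\geq1$. So for every non-zero element of $K$ there are an integer $d$ and a non-zero Laurent polynomial $\varphi$ such that the element equals
\begin{equation}\label{equation:expansion}
v^d(\varphi(x)+O(v))\qquad\text{as $v\to0$, for each fixed $x>0$.}
\end{equation}
Let $H_K$ be the $K$-span of the $T_w$. It is a ring containing the $L_k^{\pm1}$.

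We first show that $e_\TT=\sum_{\sS\in\TT}e_\sS$ lies in $H_K$, by the usual argument for residue idempotents \cite{murphy}. The polynomials $(\zeta-z_p)(\zeta-z_{p+1})$ attached to the different sites $\{p,p+1\}$ are pairwise comaximal in $K[\zeta]$. Only finitely many sites are involved in tableaux with $n$ dominos. By the Chinese remainder theorem, for each $k$ some polynomial in $L_k$ over $K$ acts by $1$ on the tableaux whose fixed square labeled $k$ has the same content as in $\sT$, and by $0$ on all others. The product of these polynomials is $e_\TT$.

Next, let $c\in OC^*(\sT)$ and choose $k\in c$. The positions of $D(k,\sT)$ and $D'(k,\sT)$ form a site. By \eqref{equation:z} and Lemma \ref{lemma:similar}, one of the two elements $(L_k/z(D(k,\sT)))^{\pm1}$ acts on each $\sS\in\TT$ of shape $\lambda_A$ by $-x^{-2}$ if $c\in A$, and by $1$ if $c\notin A$. Call this element $X_c$. Since heights are odd, we may form
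$$F=R(\lambda)^{-1}\,e_\TT\prod_{c\in OC^*(\sT)}X_c^{(h(c)-1)/2}\ \in H_K,$$
and $F_w=(-1)^{\ell(w)}\tau(FT_w)$ belongs to $K$. By \eqref{equation:tau},
$$F_w=R(\lambda)^{-1}\sum_A\eta(\sT,A)\Big(\prod_{c\in A}x^{1-h(c)}\Big)\sigma_{\lambda_A}^{-1/2}\,\theta_w(\TT,\lambda_A).$$
Moving through $c$ displaces a variable square by $h(c)$ rows, so $R(\lambda_A)=R(\lambda)\prod_{c\in A}x^{h(c)}$. Lemma \ref{lemma:schur} now gives
\begin{equation}\label{equation:F}
F_w=\sum_A\eta(\sT,A)\,\frac{x^{|A|}}{(1+x^2)^{m/2}}\,\psi_{\lambda_A}^{-1/2}\,\theta_w(\TT,\lambda_A).
\end{equation}

For fixed $x$, the factors $\psi_{\lambda_A}$ tend to $1$ as $v\to0$. We also have $x^{|A|}\leq(1+x^2)^{m/2}$ and $|U_w(\sS,\sS)|\leq1$. Therefore
$$\limsup_{v\to0}|F_w|\leq|\TT|\qquad\text{for every }x>0.$$
By \eqref{equation:expansion}, the limit of $F_w$ as $v\to0$ exists and is a Laurent polynomial in $x$. It is bounded on $(0,\infty)$, so it is constant.

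By \eqref{equation:F} and Proposition \ref{proposition:limit}, $F_w$ also has a limit as $(v,x)\to(0,0)$, and this limit must equal the constant. Only the term $A=\varnothing$ contributes, and it gives the value in the statement. Finally, the sum in the statement differs from $F_w$ by a quantity that tends to $0$ with $v$.
\end{proof}

From now on, set $x=1$, so that $q=v$ and $q_0=v^s$. Lemma \ref{lemma:schur} shows that the lowest term of $\sigma_\mu$ is $f_\mu v^{-2a_\mu}$, where $f_\mu=2^{m(\mu)}$ and $v^{a_\mu}=R(\mu)$. The definitions of $c_{w,\mu}$ and $\tilde n_w$ in Section \ref{section:leading} also make sense for $s=0$, and we use them in that case as well.

\begin{theorem}\label{theorem:leading}
Let $w\in W_n$ be an involution with tableau $\sT$ of shape $\lambda$. Then
$$c_{w,\lambda_A}=\varepsilon(w)\prod_{c\in A}(-1)^{(h(c)-1)/2}\qquad\text{for all }A\subset OC^*(\sT),$$
and $c_{w,\mu}=0$ for every other $\mu\in\mathcal{P}_r(n)$. If $w$ is not an involution, then $c_{w,\mu}=0$ for all $\mu$.
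\end{theorem}

\begin{proof}
Fix a similarity class $\TT$ with $2^m$ shapes, and apply Proposition \ref{proposition:constant} at $x=1$ to one tableau of each shape. This gives the limits of $2^m$ linear combinations of the $2^m$ quantities $\theta_w(\TT,\mu)$.

Moving through a cycle replaces its height $h$ by $-h$, which changes the sign of $(-1)^{(h-1)/2}$, and it leaves the other heights unchanged. The matrix of our linear combinations is therefore a tensor product of $m$ matrices of the form
$$\frac1{\sqrt2}\begin{pmatrix}1&e\\-e&1\end{pmatrix},\qquad e=\pm1.$$
It is orthogonal, so we can invert it by transposing. We find that $\theta_w(\TT,\mu)\to0$ unless $w$ is an involution whose tableau $\sT$ lies in $\TT$, and that in this case
$$\theta_w(\TT,\lambda_A)\to2^{-m/2}\,\varepsilon(w)\,\eta(\sT,A).$$
On the other hand, the sum of $\theta_w(\TT,\mu)$ over all classes $\TT$ is $(-1)^{\ell(w)}\sigma_\mu^{-1/2}\chi_\mu(T_w)$, which tends to $2^{-m(\mu)/2}c_{w,\mu}$.
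\end{proof}

\begin{corollary}\label{corollary:n}
Give $W_n$ the weights $L(s_i)=a>0$ and $L(t)=b\geq0$. Then $\tilde n_w=0$ unless $w$ is an involution. For an involution $w$, the following hold.
\begin{enumerate}
\item If $s=b/a$ is an integer, let $\sT$ be the tableau of $w$ of rank $r=\max(s-1,0)$. Then $\tilde n_w=\varepsilon(w)$ if $h(c)\equiv1\pmod4$ for all $c\in OC^*(\sT)$, and $\tilde n_w=0$ otherwise.
\item If $b/a$ is not an integer, let $r=\lfloor b/a\rfloor$. Then $\tilde n_w=c_{w,\sh w}=\varepsilon(w)$, and the other leading coefficients of $w$ vanish.
\end{enumerate}
If $b>0$ and {\bf P1-P15} hold, then $\mathcal{D}$ consists of the involutions with $\tilde n_w\neq0$, and $n_w=\varepsilon(w)$ for each of them.
\end{corollary}

\begin{proof}
In the first case we may assume $a=1$. Theorem \ref{theorem:leading} shows that $\tilde n_w=0$ unless $w$ is an involution, and that then
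$$\tilde n_w=\varepsilon(w)\prod_{c\in OC^*(\sT)}\frac{1+(-1)^{(h(c)-1)/2}}{2}.$$
In the second case, take $s=r+1$ in Section \ref{section:orthogonal} and substitute $v=\zeta^{b-ra}$ and $x=\zeta^{(r+1)a-b}$. Then $q=\zeta^a$, $q_0=\zeta^b$, and $(v,x)\to(0,0)$ as $\zeta\to0$. Lemma \ref{lemma:schur} gives $f_\mu=1$, and Proposition \ref{proposition:limit} gives the leading coefficients. The last assertion is Proposition \ref{proposition:lusztig}.
\end{proof}

We can now prove the theorem of the introduction.

\begin{theorem}\label{theorem:main}
Let $W=W_n$ and $(r,s)=(0,1)$, or let $W=W_n'$ and $(r,s)=(0,0)$. An involution $w\in W$ with tableau $\sT$ is distinguished if and only if $h(c)\equiv1\pmod4$ for all $c\in OC^*(\sT)$.
\end{theorem}

\begin{proof}
The properties {\bf P1-P15} hold for $W$ with its length function, so the case $W=W_n$ is contained in Corollary \ref{corollary:n}. For $W=W_n'$, it suffices to show that $\tilde n_w$ is the same whether it is computed in $W_n'$ or in $W_n$ with $b=0$.

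We use the following facts from \cite[\S 10.4]{geck:pfeiffer}. When $q_0=1$, the $T_w$ with $w\in W_n'$ form the standard basis of the Hecke algebra of $W_n'$. The representations indexed by bipartitions $(\pi,\pi')$ and $(\pi',\pi)$ with $\pi\neq\pi'$ are exchanged by the automorphism $T_t\mapsto-T_t$, and they have the same irreducible restriction $E$. The representation indexed by $(\pi,\pi)$ restricts to a sum $E^+\oplus E^-$ of two irreducibles. Every irreducible representation arises exactly once in this way.

The form $\tau$ is invariant under the automorphism, and it restricts to the corresponding form for $W_n'$. Hence
$$\sigma_{(\pi,\pi')}=\sigma_{(\pi',\pi)}=2\sigma_E,\qquad \sigma_{(\pi,\pi)}=\sigma_{E^+}=\sigma_{E^-}.$$
The lengths of $w$ in $W_n$ and in $W_n'$ have the same parity. Thus $E$ contributes to $\tilde n_w$ as much as $(\pi,\pi')$ and $(\pi',\pi)$ together, while $E^+$ and $E^-$ together contribute as much as $(\pi,\pi)$.
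\end{proof}

The classification of left cells has not been used so far. It states that two elements lie in the same left cell exactly when their tableaux $\sQ$ differ by moving through non-core open cycles. It is due to Garfinkle in type $B_n$ with equal parameters \cite{garfinkle3} and to McGovern and Pietraho in type $D_n$ \cite{mcgovern:pietraho}. For an arbitrary positive integer $s=b/a$, it was conjectured in \cite{bgil} and proved under {\bf P1-P15} by C.~Bonnaf\'e and T.~Pietraho \cite{bonnafe,pietraho:module}.

\begin{corollary}
In each of these settings, the tableau of the distinguished involution in the left cell of an element $w$ is obtained from $\sQ(w)$ by moving through the non-core open cycles of height $3$ modulo $4$.
\end{corollary}

\begin{proof}
This tableau is $MT(\sQ(w),A)$ for some $A\subset OC^*(\sQ(w))$, and all of its heights are $1$ modulo $4$. Moving through $A$ changes the signs of exactly the heights of the cycles in $A$, and this determines $A$.
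\end{proof}

\begin{example}
In type $D_n$, the elements $(-1,-2,\ldots,-n)$ and $(1,-2,\ldots,-n)$ of $W_n$ have shapes $(1^{2n})$ and $(2,1^{2n-2})$. Each tableau has one open cycle, and the heights are $1-2n$ and $2n-1$. The congruence holds for the first when $n$ is even and for the second when $n$ is odd. In both cases it selects the longest element of $W_n'$.
\end{example}

\begin{example}\label{example:B4}
In type $B_2$, the involutions $t$ and $ts_1t$ lie in one left cell. Their shapes are $(3,1)$ and $(2,2)$, and the heights are $1$ and $-1$. So $t$ is distinguished, although the special shape is $(2,2)$.

In type $B_4$, the involutions $d=(-2,-1,-4,-3)$ and $w=(-1,2,-4,-3)$ have the tableaux
$$
\begin{array}{cc}1&2\\1&2\\3&4\\3&4\end{array}
\qquad\text{and}\qquad
\begin{array}{ccc}1&2&2\\1&4&\\3&4&\\3&&\end{array}
$$
These differ by moving through $\{2,4\}$, which is their only non-core open cycle. Its height is $-3$ in the first tableau and $3$ in the second. Thus $d$ is the distinguished involution of this cell, although $\ell(d)=14$ and $\ell(w)=12$.
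\end{example}

The finiteness of $W_n$ enters the argument through the orthogonal matrix $U$. For affine Weyl groups the Plancherel formula takes its place, and it is natural to ask whether a similar congruence describes the distinguished involutions in the classical affine types.

\end{document}
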